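\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nto}{\not\to}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{Short Proofs of the Simulation and Entropy Theorems for $\Z^2$-Subshifts of Finite Type under Horizontal Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esnay and Sablik proved two central theorems on $\Z^2$-subshifts of finite type whose rows belong to a prescribed one-dimensional SFT $H$. With additional rules of any shape, every right-recursively enumerable number of $[0,h(H)]$ is an entropy. With additional vertical rules only, a nearest-neighbor $H$ simulates every $\Z^2$-SFT, unless its graph belongs to one of three explicit families. We give short, self-contained proofs of both theorems. The first uses no Kolmogorov complexity, and the second replaces a classification of graphs by a single construction. This construction also shows that, outside the three families, vertical rules realize all small enough right-recursively enumerable entropies.
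\end{abstract}

\section*{Introduction}

The Domino Problem asks whether a finite list of local rules can be satisfied by a coloring of $\Z^d$, that is, whether the subshift of finite type (SFT) defined by these rules is nonempty. For $d=1$ it amounts to finding a cycle in a graph, whereas for $d=2$ it is undecidable by a theorem of R.~Berger~\cite{Berger}. Entropy shows the same contrast. It is computable in dimension one, while M.~Hochman and T.~Meyerovitch~\cite{HM} showed that in dimension two its values are the non-negative right-recursively enumerable numbers.

N.~Aubrun, S.~J.~Esnay and M.~Sablik~\cite{AES}, and then Esnay and Sablik~\cite{ES}, asked how much of this two-dimensional behavior survives when all rows must belong to a one-dimensional SFT $H$ fixed in advance. The two main theorems of~\cite{ES} correspond to two ways of adding rules.
\begin{itemize}
\item If rules of any shape may be added, the entropies obtained are the right-recursively enumerable numbers of $[0,h(H)]$ (Theorem~\ref{th:entropy} below). Their density in this interval was known from work of A.~Desai~\cite{Desai}.
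\item If only vertical rules may be added, and $H$ is nearest-neighbor, then every two-dimensional SFT can be simulated as soon as the graph of $H$ fails an explicit condition D (Theorem~\ref{th:root} below). This determines when the corresponding Domino Problem is decidable, which is the result of~\cite{AES}.
\end{itemize}
In this article we reprove both theorems in full. No result of~\cite{AES,ES} is used.

The proof of the first theorem in~\cite{ES} bounds the number of tiles in the construction of~\cite{HM} by a Kolmogorov complexity, and then balances a coding zone against a zone of free symbols. In Section~\ref{sec:entropy} we use only the statement of~\cite{HM}. A SFT of entropy $h<h(H)$ has about $2^{hk^2}$ blocks of size $k\times k$, whatever its alphabet, so each block can be given its own horizontal word of length $k^2$. This recoding preserves area, hence entropy.

The proof of the second theorem in~\cite{AES,ES} builds columns on three nested scales from two cycles subject to five conditions. The cycles are found by dividing strongly connected graphs into eight cases. Some small graphs need separate arguments, and so do graphs with several components. We know of no other earlier proof. In Section~\ref{sec:simulation} we deduce two facts about walks from the failure of condition D, in the same way for all graphs. They provide homomorphisms from a shift register to the graph of $H$ which detect every missing edge of the register. Stacking such homomorphisms at random, one per row, gives vertical words which can stand side by side only when they are aligned and follow an edge of the register. This one property yields alignment, synchronization, unique decoding and transmission of information.

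Section~\ref{sec:consequences} derives the characterization for the Domino Problem. As our vertical words have logarithmic length, we also obtain a statement on entropies which is anticipated, but not proved, in~\cite[Section~6.1]{ES}.

Several ingredients are borrowed. Roots, condition D, markers made of two cycles through a vertex, and the idea of carrying information along a row by a choice between two walks come from~\cite{AES,ES}. Comma-free codes were studied by S.~Golomb, B.~Gordon and L.~Welch~\cite{GGW}, and recoding by markers and a count of blocks is the method of W.~Krieger's embedding theorem~\cite{Krieger}. Embedding a graph into a direct power by homomorphisms which separate its non-edges is classical~\cite{LNP} (see also~\cite[Theorem~2.1]{Jackson}), as is the use of random choices to get logarithmically many factors~\cite{Alon,ER}.

\section{Definitions}

\subsection{Symbolic dynamics}

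Let $\A$ be a finite alphabet and $d\in\{1,2\}$. The group $\Z^d$ acts on $\A^{\Z^d}$ by the translations $\sigma^{\vec v}$, and a \emph{subshift} is a closed invariant subset. It is a \emph{SFT} if it consists of the configurations which avoid some finite set of patterns. A SFT is \emph{nearest-neighbor} if it is defined by a list of allowed pairs of adjacent letters for each axis. Recoding by overlapping blocks turns any SFT, algorithmically, into a conjugate nearest-neighbor SFT.

Logarithms are in base $2$. For a nonempty two-dimensional subshift $X$, let $N_X(m,n)$ be the number of blocks of width $m$ and height $n$ which appear in $X$. The \emph{entropy}
\[h(X)=\lim_{m,n\to\infty}\frac{\log N_X(m,n)}{mn}\]
is a conjugacy invariant. In dimension one, $h(H)=\lim_n\frac1n\log N_H(n)$. We write $\Pi_1$ for the set of \emph{right-recursively enumerable} reals, the limits of non-increasing computable sequences of rationals.

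Cutting the configurations of $X$ along $m\Z\times n\Z$ gives a subshift $X^{[m,n]}$ whose letters are these $N_X(m,n)$ blocks. Its entropy is $mn\,h(X)$, and it is a nearest-neighbor SFT if $X$ is.

\subsection{Graphs and walks}

The \emph{Rauzy graph} $\G(H)$ of a nearest-neighbor SFT $H\subset\A^\Z$ has as vertices the letters appearing in $H$, with an edge $a\to b$ when the word $ab$ appears in $H$. Thus $H$ is the set of biinfinite walks in $\G(H)$. The length of a walk is its number of edges. A \emph{homomorphism} between directed graphs is a map on vertices which sends edges to edges.

As in~\cite{ES}, a \emph{strongly connected component} (SCC) is required to contain a cycle, so transient vertices belong to no SCC. Every finite walk in a SCC extends to a biinfinite walk in it. We use two standard facts~\cite[Chapter~4]{LM}.
\begin{itemize}
\item[(G1)] A SCC $S$ has a \emph{period} $p\geq1$ and a map $\pi\colon S\to\Z/p\Z$ which increases by $1$ along each edge of $S$, such that for some $L$ the following holds: if $a,b\in S$, $k\geq L$ and $k\equiv\pi(b)-\pi(a)\pmod p$, there is a walk of length $k$ from $a$ to $b$.
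\item[(G2)] If $H\neq\emptyset$, there is a vertex $o$ such that the number $\lambda_r$ of walks of length $r$ from $o$ to $o$ satisfies $\limsup_r\frac1r\log\lambda_r=h(H)$.
\end{itemize}

\subsection{Horizontal constraints and roots}

\begin{definition}
Let $H,V\subset\A^\Z$ be SFTs and let $\F$ be a finite set of two-dimensional patterns. Among the configurations of $\A^{\Z^2}$ with all rows in $H$, those which avoid $\F$ form the SFT $X_{H,\F}$, and those with all columns in $V$ form the SFT $X_{H,V}$.
\end{definition}

\begin{definition}
A two-dimensional subshift $X$ is an \emph{$(m,n)$th root} of a subshift $Y$ if there are a clopen set $Z\subset X$, invariant under $m\Z\times n\Z$, and a homeomorphism $\varphi\colon Z\to Y$ such that
\[X=\bigsqcup_{0\leq i<m,\ 0\leq j<n}\sigma^{(i,j)}(Z)
\qquad\text{and}\qquad
\varphi\circ\sigma^{(mi,nj)}=\sigma^{(i,j)}\circ\varphi\quad\text{for all }i,j\in\Z.\]
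\end{definition}

This depends only on the conjugacy class of $Y$, and $X$ is empty exactly when $Y$ is.

\begin{lemma}\label{lem:root}
\begin{enumerate}[(i)]
\item If $X\neq\emptyset$ is an $(m,n)$th root of $Y$, then $h(Y)=mn\,h(X)$.
\item A $(1,n)$th root of an $(m,1)$th root of $Y$ is an $(m,n)$th root of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sets $\sigma^{(i,j)}(Z)$ split $X^{[m,n]}$ into finitely many subshifts conjugate to $Y$, so $h(X^{[m,n]})=h(Y)$.

(ii) If $\varphi\colon Z\to X'$ and $\varphi'\colon Z'\to Y$, with $Z'\subset X'$, are the two given maps, use $\varphi'\circ\varphi$ on $\varphi^{-1}(Z')$.
\end{proof}

\subsection{Comma-free codes}

\begin{definition}
A set $C\subset\A^n$ is \emph{comma-free} if a word of $C$ can occur in a concatenation of two words of $C$ only as its first or second half. A \emph{comma-free code} is an injective map $c\colon\B\to\A^n$ with comma-free image.
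\end{definition}

Fix such a code and a vector $\vec e$ of the standard basis of $\Z^d$. For $y\in\B^{\Z^d}$, let $c(y)$ be obtained by replacing each letter $u$ by the word $c(u)$, written in direction $\vec e$. For a subshift $Y$, let $Y^c$ be the set of all translates of the configurations $c(y)$, $y\in Y$.

\begin{lemma}\label{lem:code}
If $Y$ is a nearest-neighbor SFT, then $Y^c$ is a SFT, computable from $Y$ and $c$. For $d=2$, it is an $(n,1)$th root of $Y$ if $\vec e$ is horizontal, and a $(1,n)$th root if $\vec e$ is vertical.
\end{lemma}

\begin{proof}
Let $\Delta$ consist of $\pm n\vec e$ and, if $d=2$, of the two unit vectors orthogonal to $\vec e$. Let $\Lambda$ be the lattice generated by $\Delta$. By comma-freeness, the positions where a code word starts in $c(y)$ are exactly those of $\Lambda$. Hence $Y^c$ obeys the following local rules.
\begin{itemize}
\item Among any $n$ consecutive positions in direction $\vec e$, one is the start of a code word.
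\item If $c(u)$ starts at $\vec z$ and $\vec g\in\Delta$, then some $c(v)$ starts at $\vec z+\vec g$, where $v$ is an allowed neighbor of $u$ in the direction of $\vec g$.
\end{itemize}
Conversely, a configuration obeying these rules has code words starting on a whole coset of $\Lambda$, and they spell a point of $Y$. So the rules define $Y^c$. Finally, $Z=c(Y)$ is the set of points of $Y^c$ where a code word starts at the origin. It is clopen, its translates by $0,\vec e,\dots,(n-1)\vec e$ partition $Y^c$, and we take $\varphi=c^{-1}$.
\end{proof}

\section{The possible entropies under horizontal constraints}\label{sec:entropy}

This section proves the main result of~\cite[Section~3]{ES}.

\begin{theorem}\label{th:entropy}
For every nonempty SFT $H\subset\A^\Z$,
\[\{h(X_{H,\F}) : \F\text{ finite},\ X_{H,\F}\neq\emptyset\}=[0,h(H)]\cap\Pi_1.\]
\end{theorem}

Like the original proof, ours relies on~\cite[Theorem~1.1]{HM}: \emph{the entropies of nonempty $\Z^2$-SFTs, over arbitrary finite alphabets, are exactly the non-negative elements of $\Pi_1$.}

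\subsection{A lemma on large codes}

\begin{lemma}\label{lem:large}
Let $H$ be a nearest-neighbor SFT and $0\leq\eta<h(H)$. There is an integer $R\geq1$ such that, for every large enough multiple $n$ of $R$, some comma-free set of at least $2^{\eta n}$ words of length $n$ has all its biinfinite concatenations in $H$.
\end{lemma}

\begin{proof}
Take $o$ as in (G2). Call \emph{tour} the word read along a walk from $o$ to $o$, the final $o$ being omitted. Tours can be concatenated freely in $H$. A tour is \emph{prime} if it contains $o$ only once, and cutting before each $o$ factors any tour uniquely into prime ones. There are two distinct prime tours $\alpha$ and $\beta$, since otherwise $\lambda_r\leq1$ for all $r$ and $h(H)=0$.

By (G2), choose $r\geq1$ such that $\lambda_r>2^{\eta R}$, where $R=r+|\beta|$. For $n=R(|\alpha|+|\beta|+i)$, let $C$ be the set of words
\[\alpha^R\beta^R\,\gamma_1\beta\,\gamma_2\beta\cdots\gamma_i\beta,\]
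where the $\gamma_j$ are arbitrary tours of length $r$. These are $\lambda_r^i$ tours of length $n$, and $\lambda_r^i\geq2^{\eta n}$ for large $i$.

An occurrence of a word of $C$ in a concatenation of two such words begins with $R$ consecutive prime factors of this concatenation, all equal to $\alpha$. Each $\gamma_j$ has at most $r<R$ prime factors and lies between two factors $\beta$. So the only such runs are the two prefixes $\alpha^R$, and $C$ is comma-free.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
The inclusion from left to right follows from~\cite{HM} and $h(X_{H,\F})\leq h(X_{H,\emptyset})=h(H)$. The value $h(H)$ is obtained with $\F=\emptyset$, so let $h\in\Pi_1$ and $\eta$ satisfy $0\leq h<\eta<h(H)$. We need a SFT of entropy $h$ with rows in $H$. We may assume that $H$ is nearest-neighbor, since a conjugacy of $H$ applied to every row preserves both entropy and finite type.

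By~\cite{HM} there is a nearest-neighbor SFT $W$ of entropy $h$, on some alphabet. Let $k$ be a large multiple of the integer $R$ of Lemma~\ref{lem:large}. The nearest-neighbor SFT $Y=W^{[k,k]}$ has entropy $k^2h$, and has $N_W(k,k)\leq2^{\eta k^2}$ letters. Lemma~\ref{lem:large} with $n=k^2$ thus gives a comma-free code $c$ on its alphabet, which we write horizontally. The rows of $Y^c$ lie in $H$. By Lemma~\ref{lem:code}, $Y^c$ is a SFT and a $(k^2,1)$th root of $Y$, so its entropy is $h$ by Lemma~\ref{lem:root}.
\end{proof}

\section{Theorem of simulation by vertical rules}\label{sec:simulation}

We now allow only vertical rules to be added, and prove~\cite[Theorem~4.1]{ES}. Condition D is recalled just below.

\begin{theorem}\label{th:root}
Let $H\subset\A^\Z$ be a nearest-neighbor SFT such that $\G(H)$ fails condition D. From any two-dimensional SFT $Y$ one can compute integers $m,n\geq1$ and a SFT $V\subset\A^\Z$ such that $X_{H,V}$ is an $(m,n)$th root of $Y$.
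\end{theorem}

\subsection{The condition D}\label{subsec:D}

\begin{definition}
A SCC $S$ is
\begin{itemize}
\item \emph{reflexive} if $a\to a$ for all $a\in S$;
\item \emph{symmetric} if $a\to b$ implies $b\to a$ for all $a,b\in S$;
\item a \emph{state-split cycle} if it has a partition $(S_i)_{i\in\Z/p\Z}$, for some $p\geq1$, such that for $a\in S_i$ and $b\in S$ one has $a\to b$ if and only if $b\in S_{i+1}$.
\end{itemize}
A graph satisfies \emph{condition D} if its SCCs are all reflexive, or all symmetric, or all state-split cycles.
\end{definition}

In the rest of this section $\G(H)$ fails condition D. Fix a positive common multiple $L$ of the periods of the SCCs, large enough for (G1) to hold in each of them. Fix also a SCC $S$ which is not a state-split cycle, with its period $p$ and its map $\pi$. The fibers of $\pi$ do not form a partition as in the definition, so there are $a,b\in S$ with
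\begin{equation}\label{eq:ab}
\pi(b)=\pi(a)+1\qquad\text{and}\qquad a\nto b.
\end{equation}

The first lemma will force all columns to advance at the same speed.

\begin{lemma}\label{lem:jump}
For every integer $d\neq1$, some SCC contains a biinfinite walk $w$ with $w_0\nto w_d$.
\end{lemma}

\begin{proof}
For $d=0$ use a SCC which is not reflexive, and for $d=-1$ one which is not symmetric. Let $|d|\geq2$, and suppose that $w_0\to w_d$ for every biinfinite walk $w$ in $S$. Applying this to the translates of $w$ shows that $(w_{di})_{i\in\Z}$ is again a walk in $S$. By iteration, $w_0\to w_{d^k}$ for all such $w$ and all $k\geq1$. In particular $d^k\equiv1\pmod p$. Choose $k$ with $d^k\geq L$. By (G1) some walk has $w_0=a$ and $w_{d^k}=b$, which contradicts~\eqref{eq:ab}.
\end{proof}

The second lemma gives two tracks with the same ends, such that a row cannot pass from the first to the second on the way.

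\begin{lemma}\label{lem:tracks}
There are $\ell\geq2$ and walks $P_0\dots P_{\ell+1}$ and $Q_0\dots Q_{\ell+1}$ in $S$ such that $P_0=Q_0$, $P_{\ell+1}=Q_{\ell+1}$, and $P_j\nto Q_{j+1}$ for all $1\leq j<\ell$.
\end{lemma}

\begin{proof}
Consider the pairs $(P,Q)$ of walks in $S$ with the same length and the same ends such that $P_r\nto Q_{r+1}$ for \emph{some} $r$. There is such a pair: by (G1), there are two walks of length $2L+1$ from $a$ to $b$ with $P_L=a$ and $Q_{L+1}=b$. Take a pair of minimal length $\ell+1$. As the ends agree, $1\leq r<\ell$.

Suppose $P_j\to Q_{j+1}$ with $1\leq j<\ell$. If $j>r$, then $(P_0\dots P_jQ_{j+1},\ Q_0\dots Q_{j+1})$ is a shorter pair. If $j<r$, then $(P_j\dots P_{\ell+1},\ P_jQ_{j+1}\dots Q_{\ell+1})$ is a shorter pair. Both contradict minimality.
\end{proof}

\begin{example}
Take the disjoint union of a directed triangle and of the graph $S$ on $\{0,1\}$ with all edges except $1\to1$. It fails condition D. In Lemma~\ref{lem:jump} the triangle serves for $d=-1$ and $S$ for all other $d$. In Lemma~\ref{lem:tracks} one can take $P=0100$ and $Q=0010$.
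\end{example}

Set $m=2L(\ell+1)$ and $\Z_m=\Z/m\Z$. Let $\Omega$ be the finite set of $m$-periodic walks in $\G(H)$, indexed by $\Z_m$. By (G1), any walk of length at most $m/2$ in a SCC can be closed up into an element of $\Omega$. Every residue modulo $m$ has a representative $d$ with $|d|\leq m/2$, so Lemma~\ref{lem:jump} and a translation give:
\begin{equation}\label{eq:clock}
\text{for all $i,i'\in\Z_m$ with $i'\neq i+1$, there is $w\in\Omega$ with $w_i\nto w_{i'}$.}
\end{equation}
We also close up $P$ and $Q$, by the same return walk. From now on they are elements of $\Omega$ which agree outside $\{1,\dots,\ell\}\subset\Z_m$.

\subsection{Generic construction}

Let $\B$ be a nonempty finite alphabet. The graph to be simulated is the product of a cycle and a de Bruijn graph.

\begin{definition}
The \emph{register graph} $K$ has vertex set $\Z_m\times\B^\ell$. There is an edge from $u=(i;u_1,\dots,u_\ell)$ to $v=(i';v_1,\dots,v_\ell)$ when $i'=i+1$ and $v_{j+1}=u_j$ for all $1\leq j<\ell$. We call $i$ the \emph{phase} of $u$.
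\end{definition}

\begin{lemma}\label{lem:hom}
There is $\varepsilon>0$, independent of $\B$, and a probability distribution on the homomorphisms $K\to\G(H)$ such that, for independent samples $f$ and $f'$:
\begin{enumerate}[(i)]
\item $\Pr[f(u)\nto f(v)]\geq\varepsilon$ whenever $u\nto v$ in $K$;
\item $\Pr[f(u)\nto f'(v)]\geq\varepsilon$ for all $u,v\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in\Omega$, $k\in\Z_m$ and $T\subset\B$, define two maps on $K$ as follows. If $u$ has phase $i$, and $j=i-k\in\Z_m$, put
\[f_w(u)=w_i,\qquad
g_{k,T}(u)=\begin{cases}P_j&\text{if }j\in\{1,\dots,\ell\}\text{ and }u_j\in T,\\ Q_j&\text{otherwise.}\end{cases}\]
Clearly $f_w$ is a homomorphism. For $g_{k,T}$, consider an edge $u\to v$. If $1\leq j<\ell$, then $v_{j+1}=u_j$. Otherwise one of $j$ and $j+1$ lies outside $\{1,\dots,\ell\}$, where $P$ and $Q$ agree. In both cases the edge is sent to $P_j\to P_{j+1}$ or to $Q_j\to Q_{j+1}$.

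With probability $1/2$ let $f=f_w$ with $w$ uniform, and otherwise let $f=g_{k,T}$ with $(k,T)$ uniform. Put $\varepsilon=\min\{1/(4|\Omega|^2),\,1/(8m)\}$. Let $u$ and $v$ have phases $i$ and $i'$.

(i) If $i'\neq i+1$, then~\eqref{eq:clock} gives a suitable $f_w$, which is drawn with probability at least $1/(2|\Omega|)$. If $i'=i+1$, then $u_j\neq v_{j+1}$ for some $1\leq j<\ell$. With probability $1/(8m)$ we draw a pair $(k,T)$ with $k=i-j$, $u_j\in T$ and $v_{j+1}\notin T$. Then $f(u)=P_j\nto Q_{j+1}=f(v)$.

(ii) By~\eqref{eq:clock} there is $w\in\Omega$ with $w_i\nto w_i$. Let $w'$ be a translate of $w$ with $w'_{i'}=w_i$. With probability at least $1/(4|\Omega|^2)$ we have $f=f_w$ and $f'=f_{w'}$.
\end{proof}

For $\alpha,\beta\in\A^n$, say that $\alpha$ \emph{fits $\beta$ at offset $s$} if $\alpha_t\to\beta_{t+s}$ whenever $t$ and $t+s$ both lie in $\{0,\dots,n-1\}$. This is what $H$ requires when $\alpha$ and $\beta$ are written upwards in two consecutive columns, with $\beta$ on the right and starting $s$ cells lower.

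\begin{proposition}\label{prop:rigid}
Suppose that
\begin{equation}\label{eq:n}
m^2|\B|^{2\ell}\,(n+1)\,2^{-\varepsilon n/4}<1,
\end{equation}
which is true for all large $n$. Then there is a map $c\colon K\to\A^n$ such that, for all $u,v\in K$ and $|s|\leq n/2$,
\begin{equation}\label{eq:fit}
c(u)\text{ fits }c(v)\text{ at offset }s\quad\Longleftrightarrow\quad s=0\text{ and }u\to v.\tag{$\ast$}
\end{equation}
Any map with this property is a comma-free code.
\end{proposition}

\begin{proof}
Draw $f_0,\dots,f_{n-1}$ independently as in Lemma~\ref{lem:hom}, and set $c(u)=f_0(u)\dots f_{n-1}(u)$. The implication from right to left holds because each $f_t$ is a homomorphism.

Fix a triple $(u,v,s)$ for which the right-hand side is false. If $s=0$, a fit has probability at most $(1-\varepsilon)^n$ by (i). If $s\neq0$, a fit requires $f_t(u)\to f_{t+s}(v)$ for at least $n/2$ values of $t$. For at least half of these values $\lfloor t/|s|\rfloor$ has the same parity, and the corresponding pairs $\{t,t+s\}$ are disjoint. By independence and (ii), a fit has probability at most $(1-\varepsilon)^{n/4}\leq2^{-\varepsilon n/4}$. There are at most $m^2|\B|^{2\ell}(n+1)$ triples, so by~\eqref{eq:n} some outcome satisfies~\eqref{eq:fit}.

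Now assume~\eqref{eq:fit}. The word $c(u)$ determines the successors and the predecessors of $u$ in $K$. A successor determines the phase of $u$ and $u_1,\dots,u_{\ell-1}$, and a predecessor determines $u_2,\dots,u_\ell$. Since $\ell\geq2$, the map $c$ is injective.

Suppose that $c(u)$ occurs in $c(v)c(v')$ at a position $0<s<n$, and pick an edge $u\to u'$, so that $c(u)$ fits $c(u')$ at offset $0$. Then $c(v)$ fits $c(u')$ at offset $-s$, and $c(v')$ fits $c(u')$ at offset $n-s$. One of these two nonzero offsets has absolute value at most $n/2$, contradicting~\eqref{eq:fit}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:root}}\label{subsec:proof}

We may assume that $Y$ is a nearest-neighbor SFT on a nonempty alphabet $\B$. Let $n$ satisfy~\eqref{eq:n} and let $c$ be given by Proposition~\ref{prop:rigid}.

\medskip\noindent\textbf{Simulating $Y$ with $K$.}
Let $U\subset K^\Z$ be the nearest-neighbor SFT in which $v$ may stand directly above $u$ when
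\begin{itemize}
\item $u$ and $v$ have the same phase $i$;
\item $v_1$ is allowed directly above $u_1$ in $Y$;
\item $u_1=u_2$ if $i\neq0$, and $u_1$ is allowed directly to the right of $u_2$ in $Y$ if $i=0$.
\end{itemize}
Let $X'\subset K^{\Z^2}$ be the nearest-neighbor SFT of configurations whose rows are walks in $K$ and whose columns are in $U$. The phase is constant on columns and increases by $1$ along rows. So the configurations with phase $0$ at the origin form a clopen set $Z'$ whose $m$ horizontal translates partition $X'$. By the definition of $K$, a point $x\in Z'$ has the form
\[x_{i,j}=(i\bmod m;\ z_{i,j},z_{i-1,j},\dots,z_{i-\ell+1,j})\]
for a unique $z\in\B^{\Z^2}$. For a configuration of this form, the rules of $U$ say exactly that $z_{i,j}=y_{\lfloor i/m\rfloor,j}$ for some $y\in Y$. The map $x\mapsto y$ therefore makes $X'$ an $(m,1)$th root of $Y$.

\medskip\noindent\textbf{Simulating $K$ with $H$.}
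Write the code $c$ vertically and let $V=U^c$, which is a SFT by Lemma~\ref{lem:code}. We claim that
\[X_{H,V}=(X')^c.\]
A point of $(X')^c$ has its columns in $V$, and its rows are in $H$ by~\eqref{eq:fit}. Conversely, take a point of $X_{H,V}$ and cut each column into code words spelling a point of $U$. For any word $c(u)$ of one column, some word $c(v)$ of the next column starts at a height differing by at most $n/2$. As the rows are in $H$, \eqref{eq:fit} shows that these two words start at the same height and that $u\to v$. Hence all columns are cut at the same heights, and the decoded configuration is in $X'$. This proves the claim. By Lemmas~\ref{lem:code} and~\ref{lem:root}, $X_{H,V}$ is a $(1,n)$th root of $X'$, hence an $(m,n)$th root of $Y$.

\medskip\noindent\textbf{Computability.}
The integers $L$, $\ell$, $m$ and the rational $\varepsilon$ depend only on $H$. They can be computed from it: one finds $L$ from the powers of the adjacency matrix, and $\ell$ by searching for a shortest pair in Lemma~\ref{lem:tracks}. Given $Y$, take the least $n$ satisfying~\eqref{eq:n}, and test the finitely many maps $K\to\A^n$ until one satisfies~\eqref{eq:fit}. Lemma~\ref{lem:code} then gives forbidden words for $V$.\qed

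\section{Some consequences}\label{sec:consequences}

\subsection{The Domino Problem}

Let $DP_I(H)$ be the problem of deciding, given a SFT $V\subset\A^\Z$, whether $X_{H,V}\neq\emptyset$. We recover the characterization of~\cite{AES} and~\cite[Theorem~5.2]{ES}. The decidable direction uses the same periodicity argument as those articles, and is included for completeness.

\begin{theorem}
For a nearest-neighbor SFT $H$, the problem $DP_I(H)$ is decidable if and only if $\G(H)$ satisfies condition D.
\end{theorem}

\begin{proof}
If condition D fails, Theorem~\ref{th:root} reduces the nonemptiness problem for $\Z^2$-SFTs, which is undecidable~\cite{Berger}, to $DP_I(H)$.

Assume condition D. Let $q=1$ if all SCCs are reflexive, and otherwise $q=2$ if they are all symmetric. In the remaining case let $q$ be a common multiple of the numbers of classes of the state-split cycles. Then every walk $w_0\dots w_{q-1}$ inside a SCC satisfies $w_{q-1}\to w_0$.

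Suppose that $X_{H,V}$ contains a point. Each of its rows makes only finitely many steps which are not inside a SCC. Translating it horizontally and taking a limit point, we get a point of $X_{H,V}$ in which each row stays in one SCC. Repeating its columns $0,\dots,q-1$ gives a point of $X_{H,V}$ of horizontal period $q$. The points with this period form a one-dimensional SFT over $\A^q$, computable from $V$, and its emptiness is decidable.
\end{proof}

\subsection{Entropies obtained with vertical rules}

In~\cite{ES} the height $n$ of the simulation is linear in the number of tiles. A remark in Section~6.1 of that article suggests the next statement, and explains that this dilution prevents the construction from reaching it. Inequality~\eqref{eq:n} only asks for $n$ to be logarithmic in $|\B|$, which removes the obstacle.

\begin{corollary}
Let $H$ be a nearest-neighbor SFT such that $\G(H)$ fails condition D. There is $C_H>0$ such that every $h\in[0,C_H]\cap\Pi_1$ equals $h(X_{H,V})$ for some SFT $V\subset\A^\Z$.
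\end{corollary}

\begin{proof}
Put $C_H=\varepsilon/(9\ell m)$. By~\cite{HM}, let $W$ be a nearest-neighbor SFT of entropy $h$. For a multiple $k$ of $m$, let $Y=W^{[k,k]}$ and $n=k^2/m$. The alphabet $\B$ of $Y$ satisfies $\log|\B|=(h+o(1))mn$ as $k\to\infty$. So the logarithm of the left-hand side of~\eqref{eq:n} is $(2\ell mh-\varepsilon/4+o(1))n$, which is negative for large $k$. Section~\ref{subsec:proof} then gives $V$ such that $X_{H,V}$ is an $(m,n)$th root of $Y$. By Lemma~\ref{lem:root}, $h(X_{H,V})=k^2h/(mn)=h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Covering graphs by the minimum number of equivalence relations. \emph{Combinatorica} 6 (1986), 201--206.

\bibitem{AES} N.~Aubrun, S.~J.~Esnay and M.~Sablik. Domino problem under horizontal constraints. In \emph{STACS 2020}, LIPIcs 154, 26:1--26:15.

\bibitem{Berger} R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.} 66 (1966).

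\bibitem{Desai} A.~Desai. Subsystem entropy for $\Z^d$ sofic shifts. \emph{Indag. Math.} 17 (2006), 353--359.

\bibitem{ER} N.~Eaton and V.~R\"odl. Graphs of small dimensions. \emph{Combinatorica} 16 (1996), 59--85.

\bibitem{ES} S.~J.~Esnay and M.~Sablik. Parametrization by horizontal constraints in the study of algorithmic properties of $\Z^2$-subshift of finite type. arXiv:2203.00434 (2022).

\bibitem{GGW} S.~W.~Golomb, B.~Gordon and L.~R.~Welch. Comma-free codes. \emph{Canad. J. Math.} 10 (1958), 202--209.

\bibitem{HM} M.~Hochman and T.~Meyerovitch. A characterization of the entropies of multidimensional shifts of finite type. \emph{Ann. of Math.} 171 (2010), 2011--2038.

\bibitem{Jackson} M.~Jackson. Flexible constraint satisfiability and a problem in semigroup theory. arXiv:1512.03127 (2015).

\bibitem{Krieger} W.~Krieger. On the subsystems of topological Markov chains. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.

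\bibitem{LM} D.~Lind and B.~Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{LNP} L.~Lov\'asz, J.~Ne\v{s}et\v{r}il and A.~Pultr. On a product dimension of graphs. \emph{J. Combin. Theory Ser. B} 29 (1980), 47--67.

\end{thebibliography}

\end{document}
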